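# A direct Gronwall proof of the logarithmic error bound for Euler's method with Sobolev vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortopassi proved that an explicit Euler scheme with step $h$ approximates the regular Lagrangian flow of a bounded $L^1_tW^{1,p}_x$ vector field, $p>1$, with $L^p$ error $O(|\log h|^{-1})$. We derive this from a single recursion $R_{n+1}\le(1+a_n)R_n$ along each trajectory. The proof uses no intermediate flow, no stability theorem for flows and no logarithmic functional. Beyond basic real analysis, it quotes only the Hardy–Littlewood maximal theorem. It also gives a stronger conclusion under a weaker assumption on the divergence.

## 1. The theorem

We identify functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with periodic functions, and write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T^d)$. Matrices carry the operator norm. Trajectories start in $[0,1)^d$ and are lifted to $\mathbb R^d$. The distance between lifts bounds the distance on the torus.

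**The field.** Let $1<p\le\infty$ and $U>0$, and let
$$u\in L^1\big(0,T;W^{1,p}(\mathbb T^d;\mathbb R^d)\big),\qquad |u|\le U .$$
Fix a Borel representative with $|u|\le U$ everywhere, such that every $u(s,\cdot)$ belongs to $W^{1,p}$ and is continuous if $p>d$. Put
$$\beta=\int_0^T\|(\operatorname{div}u(s,\cdot))^-\|_\infty\,ds\in[0,\infty].$$

**The flow.** A *regular Lagrangian flow* of $u$ with constant $L$ is a measurable map $(t,x)\mapsto X_t(x)$ with two properties. First, for almost every $x$,
$$X_t(x)=x+\int_0^tu(s,X_s(x))\,ds\qquad(0\le t\le T).$$
Second, for every $t$ and every periodic Borel function $\varphi\ge0$,
$$\int_{\mathbb T^d}\varphi(X_t(x))\,dx\le L\int_{\mathbb T^d}\varphi . \tag{1}$$
By (1) and Fubini's theorem, this notion does not depend on the representative of $u$. If $\beta<\infty$, the flow exists and is unique [1, 7, 8]. We use only the two defining properties.

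**The scheme.** Fix $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\int\eta=1$. For $r\ge0$ write
$$f_r(z)=\int f(z-rw)\,\eta(w)\,dw,$$
so that $f_0=f$. For $u$, this mollification acts in space only. Let $h=T/N$, $t_n=nh$ and $I_n=[t_n,t_{n+1}]$, and set
$$\delta=\sqrt h\quad\text{if }p\le d,\qquad\qquad \delta=0\quad\text{if }p>d .$$
Define $y_n=y_n(x)$ by
$$y_0=x,\qquad y_{n+1}=y_n+\int_{I_n}u_\delta(s,y_n)\,ds .$$
Let $Y_t(x)$ be the piecewise affine curve with $Y_{t_n}=y_n$. In the notation of [5], $X=\Phi$, $Y=\Phi_E$ and $h=\Delta t$.

**Theorem.** *Let $X$ be a regular Lagrangian flow of $u$ with constant $L$. If $p\le d$, assume that $\beta<\infty$. Then for every step $h\ne1$ and every $t\in(0,T]$,*
$$\Big\|\sup_{0\le s\le t}|X_s-Y_s|\Big\|_p\le \frac{C\,t\log(2+1/t)}{|\log h|}. \tag{2}$$
*The constant $C$ depends only on $d,p,\eta,T,U,L$ and $\|Du\|_{L^1_tL^p_x}$, and also on $\beta$ when $p\le d$.*

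## 2. Previous results and what is new

### Previous results

The main theorem of Cortopassi [5, Theorem 2.1] states that
$$\|X_t-Y_t\|_p\lesssim C_t|\log h|^{-1},\qquad C_t\to0\ \text{ as } t\to0 .$$
It assumes $(\operatorname{div}u)^-\in L^\infty_{t,x}$ when $p\le d$, and $\beta<\infty$ when $p>d$. Its last sentence also allows $(\operatorname{div}u)^-\in L^1_tL^p_x$ when $p>d$, the flow being given. The theorem above contains all these cases, since it assumes nothing about the divergence when $p>d$.

Ciampa, Cortopassi, Crippa, D'Ambrosio and Spirito [4] later obtained the rate $|\log h|^{-1}$ in $L^1_{\rm loc}$ for regularised $\theta$-methods. Interpolating that bound with $L^\infty$ gives only $|\log h|^{-1/p}$ in $L^p$. Londoño and Olivera [10] obtained the rate $h^{1/2}$ under an additional one-sided Lipschitz condition. The only proof of the full statement that I know of is the one in [5].

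For $p\le d$, that proof introduces the exact flow $\Phi_\delta$ of $u_\delta$ and has four parts:

1. It proves an $L^p$ version of the Crippa–De Lellis stability theorem [7], by differentiating the $L^p$ norm of a logarithm and tuning an exceptional set (Proposition 2.1; see also [6]).
2. It estimates $u-u_\delta$ and uses the stability theorem to compare $X$ with $\Phi_\delta$ (Corollary 2.1).
3. It proves Jacobian and bi-Lipschitz bounds for the Euler flow (Propositions 2.2 and 2.3).
4. It compares $\Phi_\delta$ with $Y$ by a second, discrete logarithmic estimate, split into a consistency term and a propagation term (Proposition 2.4).

For $p>d$ it uses a variant of part 4. It also quotes two pointwise inequalities for Sobolev functions.

### What is new

We compare $X$ with $Y$ directly, through the quantity
$$R_n=|X_{t_n}-y_n|+\delta+Uh .$$
Throughout the $n$-th step, the exact trajectory and all points at which the scheme samples $u$ lie within distance $R_n$ of each other, in the sense that $|X_s-y_n|+\delta\le R_n$. So one inequality at scale $R_n$ controls the mollification error, the time discretisation error and the propagation of earlier errors together.

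This removes parts 1 and 2 and reduces part 4 to the one-line recursion (5). Of part 3 we need only an estimate for a single step. The rate then follows pointwise in $x$, without choosing an exceptional set. Both Sobolev inequalities are replaced by one lemma, proved below.

The statement also improves in three ways:

- The condition $\beta<\infty$ suffices when $p\le d$.
- The supremum in time is inside the norm.
- The factor $C_t$ is explicit, and its order is optimal (Section 5).

### Credit for the ingredients

Integrating a maximal function along trajectories is the method of Crippa and De Lellis [7]. Trajectory-wise versions for exact solutions appear in Caravenna and Crippa [3], who credit discussions with Jabin, and in Bruè and Nguyen [2]. Lemma 1 is a mollified form of two classical inequalities; see [9] and [3, Lemma 5.1]. The determinant expansion behind Lemma 2 is Cortopassi's idea [5].

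## 3. Two lemmas

Let $M\varphi(x)$ be the supremum over $r>0$ of the averages of $|\varphi|$ on $B(x,r)$. The Hardy–Littlewood theorem [11, Chapter I, §1] gives
$$\|M\varphi\|_a\le C(d,a)\|\varphi\|_a\qquad(1<a\le\infty). \tag{3}$$
This periodic form follows from the Euclidean one. For radii $r\le1$, restrict $\varphi$ to $[-1,2]^d$. For $r>1$, the averages are at most $C\|\varphi\|_1$.

To treat both ranges of $p$ together, put $\sigma=1$ if $p\le d$ and $\sigma=0$ if $p>d$. Terms multiplied by $\sigma=0$ are omitted.

**Lemma 1.** *Let $f\in W^{1,p}(\mathbb T^d;\mathbb R^d)$ be Borel, and continuous if $p>d$. There is a Borel function $g:\mathbb T^d\to[0,\infty]$ with $\|g\|_p\le C(d,p,\eta)\|Df\|_p$ such that*
$$|f(x)-f_\delta(y)|\le R\,\big(g(x)+\sigma g(y)\big)$$
*for all $x,y\in\mathbb R^d$ and $R>0$ with $|x-y|+\delta\le R$.*

*Proof.* Take $q=1$ if $p\le d$, and fix $q\in(d,p)$ if $p>d$. Put
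$$m(z,r)=\Big(\frac1{|B(z,r)|}\int_{B(z,r)}|Df|^q\Big)^{1/q},\qquad m^*(z)=\sup_{r>0}m(z,r).$$
By (3) with $a=p/q$, we have $\|m^*\|_p\le C\|Df\|_p$.

For $r>0$ the function $(z,r)\mapsto f_r(z)$ is smooth. Differentiating under the integral sign and using Hölder's inequality,
$$|D_zf_r(z)|+|\partial_rf_r(z)|\le2\int|Df(z-rw)|\,\eta(w)\,dw\le C\,m(z,r).$$
If $|z-x|\le R$ and $0<r\le R$, then $B(z,r)\subset B(x,2R)$, so
$$m(z,r)\le(2R/r)^{d/q}\,m^*(x). \tag{4}$$

Suppose that $f_{1/k}(x)\to f(x)$ as $k\to\infty$, which holds for almost every $x$. Integrate the derivative of $f_r(z)$ along the three segments
$$(x,0)\longrightarrow(x,R)\longrightarrow(y,R)\longrightarrow(y,\delta).$$
The limit at the last endpoint is $f_\delta(y)$, because either $\delta>0$ or $f$ is continuous.

The first segment contributes at most $CR\,m^*(x)$. So does the second, by (4). The third contributes at most $C\int_0^Rm(y,r)\,dr$, which is at most $CR\,m^*(y)$. If $p>d$, then $d/q<1$, and (4) bounds the same integral by $CR\,m^*(x)$ instead.

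It remains to set $g=Cm^*$ where $f_{1/k}\to f$, and $g=\infty$ on the remaining null set. ∎

We write $g(s,\cdot)$ for the function so constructed from $f=u(s,\cdot)$. It is jointly Borel, since the supremum defining $m^*$ can be restricted to rational radii.

The second lemma is the analogue of (1) for the scheme. Put $\kappa=U\int|\nabla\eta|$.

**Lemma 2.** *Let $p\le d$, $\beta<\infty$ and $\kappa\sqrt h\le\frac12$. Then for $0\le n\le N$ and every periodic Borel function $\varphi\ge0$,*
$$\int_{\mathbb T^d}\varphi(y_n(x))\,dx\le L'\int_{\mathbb T^d}\varphi,\qquad L'=e^{\beta+d\kappa^2T}.$$

*Proof.* The $n$-th step is the map $S=\mathrm{id}+w$, where $w=\int_{I_n}u_\delta(s,\cdot)\,ds$ is smooth and periodic. We have
$$|Dw|\le\frac{\kappa h}{\delta}=\kappa\sqrt h\le\frac12,\qquad \operatorname{tr}Dw\ge-\beta_n,\quad\text{where }\ \beta_n=\int_{I_n}\|(\operatorname{div}u(s,\cdot))^-\|_\infty\,ds .$$
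By the first bound, $S$ shrinks distances on $\mathbb T^d$ by at most a factor of $2$, so it is injective on $\mathbb T^d$. Moreover,
$$\log\det DS=\sum_{k\ge1}\frac{(-1)^{k+1}}k\operatorname{tr}\big((Dw)^k\big)\ge\operatorname{tr}Dw-d\,|Dw|^2\ge-\beta_n-d\kappa^2h .$$
Changing variables gives $\int\varphi\circ S\le e^{\beta_n+d\kappa^2h}\int\varphi$. Iterating over the steps proves the claim. ∎

## 4. Proof of the theorem

Fix $t\in(0,T]$ and put
$$K=2(1+U),\qquad E(x)=K^{-1}\sup_{0\le s\le t}|X_s(x)-Y_s(x)| .$$
Both curves start at $x$ and have speed at most $U$, so $E\le t$ almost everywhere.

Let $h_0=(2+2\kappa)^{-2}$. For $h_0\le h\le T$, the quantity $|\log h|$ is bounded, so $E\le t$ already gives (2). From now on assume $h<h_0$. Then $h<1$ and $\kappa\sqrt h\le\frac12$.

**Step 1: the recursion.** Fix $x$ such that $X_s=X_s(x)$ solves the integral equation, and let
$$R_n=|X_{t_n}-y_n|+\delta+Uh,\qquad a_n=\int_{I_n}\big(g(s,X_s)+\sigma g(s,y_n)\big)\,ds,\qquad G=\sum_{n=0}^{N-1}a_n .$$
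For $s\in I_n$ we have $|X_s-y_n|+\delta\le R_n$. Lemma 1 therefore gives
$$R_{n+1}\le R_n+\int_{I_n}|u(s,X_s)-u_\delta(s,y_n)|\,ds\le(1+a_n)R_n . \tag{5}$$
Hence $R_n\le R_0e^G=(\delta+Uh)e^G$. For $s\in I_n$ we also have $|X_s-Y_s|\le|X_{t_n}-y_n|+2Uh\le2R_n$. Thus
$$\sup_{0\le s\le T}|X_s-Y_s|\le2(\delta+Uh)\,e^{G}\le K\sqrt h\,e^{G}. \tag{6}$$

**Step 2: the exponent is bounded in $L^p$.** By Minkowski's inequality, (1) and Lemma 2,
$$\|G\|_p\le\big(L^{1/p}+\sigma (L')^{1/p}\big)\int_0^T\|g(s,\cdot)\|_p\,ds\le C\|Du\|_{L^1_tL^p_x}. \tag{7}$$

**Step 3: take logarithms.** By (6), $E\le\sqrt h\,e^G$. Where $E>0$, this reads
$$\tfrac12|\log h|\le G+\log(1/E).$$
Multiply by $E$. Since $E\le t$ and $z\mapsto z\log(1+1/z)$ is increasing on $(0,\infty)$,
$$\tfrac12|\log h|\,E\le EG+E\log(1+1/E)\le t\,\big(G+\log(1+1/t)\big).$$
The resulting bound is trivial where $E=0$. Taking $L^p$ norms and using (7) gives (2). ∎

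## 5. Three remarks

These remarks are not needed for the proof. In the first two, $h<h_0$ and $\mathcal E=\sup_{0\le s\le T}|X_s-Y_s|$.

**Logarithmic estimates.** By (6), $\log\big(1+\mathcal E/(\delta+Uh)\big)\le G+\log3$. Hence
$$\Big\|\log\Big(1+\frac{\mathcal E}{\delta+Uh}\Big)\Big\|_p\le C .$$
The scale $\delta+Uh$ is of order $\sqrt h$ for $p\le d$ and of order $h$ for $p>d$. So the proof also yields the type of estimate that [5] uses for logarithmic Wasserstein distances.

**Other norms.** Let $p<\infty$. On the set $\{G\le\frac14|\log h|\}$, (6) gives $\mathcal E\le Kh^{1/4}$. The complement has measure at most $(4\|G\|_p/|\log h|)^p$, and $\mathcal E\le KT$ there. Therefore
$$\|\mathcal E\|_r\le C_r|\log h|^{-p/r}\qquad(1\le r<\infty).$$
In particular, the $L^1$ error of this scheme is $O(|\log h|^{-p})$.

**The order of $C_t$ is optimal.** For $h<1$ and a unit vector $v$, let $u(s,x)$ equal $v$ for $s<h/2$, equal $-v$ for $h/2\le s<h$, and vanish afterwards. These fields all have $U=L=1$, $Du=0$ and $\beta=0$. The scheme does not move, so at $t=h/2$ the error equals $t$. Any bound $C_t|\log h|^{-1}$ with the parameter dependence of the theorem must therefore have $C_t\ge t\,|\log(2t)|$ at the times $t=T/(2N)$, $N>T$.

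## References

1. L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.
2. E. Bruè and Q.-H. Nguyen, *Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields*, arXiv:1806.03466.
3. L. Caravenna and G. Crippa, *A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation*, arXiv:1812.06817.
4. G. Ciampa, T. Cortopassi, G. Crippa, R. D'Ambrosio and S. Spirito, *A priori error estimates for the θ-method for the flow of nonsmooth velocity fields*, arXiv:2506.02747.
5. T. Cortopassi, *An explicit Euler method for Sobolev vector fields with applications to the continuity equation on non Cartesian grids*, arXiv:2402.04118.
6. T. Cortopassi, *A note on a $L^p$ stability estimate for regular Lagrangian flows*, arXiv:2310.03871.
7. G. Crippa and C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008), 15–46.
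8. R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
9. P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996), 403–415.
10. J. D. Londoño and C. Olivera, *Discretization by Euler's method for regular Lagrangian flow*, arXiv:1909.11122.
11. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
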